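\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\oo}{\omega}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{The $J$-equation and Macaulay's inequality for two polarizations}
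\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the maximal growth rate of multigraded Hilbert functions on a complex projective manifold in every ample direction. We prove that the linear form of Macaulay's theorem holds in large degrees, with a uniform margin of the optimal order, if and only if Donaldson's $J$-equation is solvable. We also give a version for stable vector bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Macaulay's theorem \cite{Mac} describes how the Hilbert function of a homogeneous ideal in a polynomial ring $S$ can change from one degree to the next. It implies that $\dim (S_1V)/\dim S_{k+1}\geq \dim V/\dim S_k$ for every subspace $V\subset S_k$. These linear inequalities are the basis of Boij-Smith's description of the cone of Hilbert functions (Theorem 2.1 of \cite{BS}). It is a long-standing problem to find analogues of Macaulay's theorem for other rings and for multigradings. We refer to Aramova-Crona-De Negri \cite{ACD} for bigraded polynomial rings, to Peeva-Stillman \cite{PS} for related open problems, and to Buczy\'nska-Buczy\'nski \cite{BB} for applications of such bounds.

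Here we study the linear part of this problem for the ring of all sections of all line bundles on a connected complex projective manifold $M$ of dimension $n$. Let $H$ be a very ample line bundle, and let $W\subset H^0(M,H)$ be a subspace which embeds $M$. For a line bundle $L$ and a subspace $V\subset H^0(M,L)$, denote by $WV\subset H^0(M,L\otimes H)$ the span of the products. The question is for which large degrees $L$ we have
\begin{equation}\label{eq:mac}
\frac{\dim WV}{h^0(L\otimes H)}\geq\frac{\dim V}{h^0(L)}\qquad\text{for all }V\subset H^0(M,L),
\end{equation}
and what replaces this bound when it fails.

The inequality (\ref{eq:mac}) says that the Kronecker module $H^0(L)\otimes W\to H^0(L\otimes H)$ is semistable in the sense of King \cite{K}. \'Alvarez-C\'onsul-King \cite{AK} proved the semistability of such modules for complete linear systems when $L$ is a large power of one polarization and $H$ is a much larger power of it. Greb-Ross-Toma \cite{GRT} extended their construction to several polarizations, again with a large gap between the degrees. In our problem $H$ is fixed, and $L$ may tend to infinity in any direction of the ample cone.

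To state the answer, we need some notation. We say that a sequence of line bundles $L_j$ has \emph{direction} $\al\in N^1(M)_\RR$ if there are real numbers $k_j\to\infty$ with
$$\al_j:=c_1(L_j)/k_j\to\al .$$
The basic example is $L_j=L^j$ and $k_j=j$. For an ample class $\al$ and an irreducible subvariety $Z\subset M$ of dimension $p\geq1$, set
$$\mu_\al(Z)=p\,\frac{\al^{p-1}\cdot H\cdot Z}{\al^p\cdot Z}.$$
Given a K\"ahler form $\oo\in2\pi c_1(H)$, the $J$-equation of Donaldson \cite{D1} and X. X. Chen \cite{XC} asks for a K\"ahler form $\chi\in2\pi\al$ with
\begin{equation}\label{eq:J}
\tr_\chi\oo=\mu_\al(M).
\end{equation}
Our first theorem shows that this equation governs Macaulay's inequality.

\begin{theo}\label{theo:main1}
Let $\al$ be an ample class and $L_j$ a sequence with direction $\al$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] The equation (\ref{eq:J}) has a solution.
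\item[(2)] $\mu_\al(Z)<\mu_\al(M)$ for every irreducible subvariety $Z$ with $0<\dim Z<n$.
\item[(3)] There is a $\delta>0$ such that for all large $j$ and every subspace $V\subset H^0(M,L_j)$,
\begin{equation}\label{eq:unif}
\frac{\dim WV}{h^0(L_j\otimes H)}\geq\te+\frac{\delta}{k_j}\,\te(1-\te),\qquad\text{where }\ \te=\frac{\dim V}{h^0(L_j)}.
\end{equation}
\end{enumerate}
If $\mu_\al(Z)>\mu_\al(M)$ for some $Z$, then even (\ref{eq:mac}) fails for $L_j$ for all large $j$.
\end{theo}

The new statement is the equivalence with (3). Song-Weinkove \cite{SW} characterized (1) by the existence of a subsolution, and Lejmi-Sz\'ekelyhidi \cite{LS} conjectured that (1) is equivalent to (2), for any choice of $\oo$. After the work of Collins-Sz\'ekelyhidi \cite{CS} and G. Chen \cite{GC}, this was proved by Datar-Pingali \cite{DP} and Song (Corollary 1.2 of \cite{So}), and we use their result. The order $k_j^{-1}$ in (\ref{eq:unif}) is optimal, as one sees from the sections vanishing at a point.

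Condition (2) is automatic when $\al$ is proportional to $H$, but in general it cuts out a proper subcone of the ample cone. For example, let $M$ be the blow-up of $\mathbb P^2$ at a point, with line class $\ell$ and exceptional curve $C$. Take $H=2\ell-C$ and $\al=\ell-tC$ with $0<t<1$. The cone of curves is spanned by $C$ and a fibre $\ell-C$, and
$$\mu_\al(M)=\frac{2(2-t)}{1-t^2},\qquad\mu_\al(C)=\frac1t,\qquad\mu_\al(\ell-C)=\frac1{1-t}.$$
Thus (\ref{eq:mac}) holds in large degrees if $t>2-\sqrt3$, and fails in large degrees if $t<2-\sqrt3$.

Our second theorem gives the sharp growth rate without any stability assumption. Define
$$q(L)=\max_{V\subsetneq H^0(M,L)}\frac{\codim WV}{\codim V}.$$
This is the best constant $q$ for which $h(L\otimes H)\leq q\,h(L)$, where $h$ is the Hilbert function of a quotient by a family of subspaces closed under multiplication by $W$. The inequality (\ref{eq:mac}) means that the maximum is attained at $V=0$.

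\begin{theo}\label{theo:main2}
For every ample class $\al$ and every sequence $L_j$ with direction $\al$,
$$\lim_{j\to\infty}k_j\big(q(L_j)-1\big)=\sup_Z\mu_\al(Z),$$
where $Z$ runs over all irreducible subvarieties of positive dimension, including $M$.
\end{theo}

For vector bundles, the relevant slope of a subsheaf $F$ is $c_1(F)\cdot\gamma/\rk F$, where $\gamma$ is the curve class
$$\gamma=\mu_\al(M)\,\al^{n-1}-(n-1)\,H\cdot\al^{n-2}.$$

\begin{theo}\label{theo:main3}
Assume that $\al$ satisfies the conditions (1)-(3) of Theorem \ref{theo:main1} and that $L_j$ has direction $\al$. If a vector bundle $E$ is slope stable with respect to $\gamma$, then for all large $j$,
\begin{equation}\label{eq:bundle}
\frac{\dim WV}{h^0(E\otimes L_j\otimes H)}>\frac{\dim V}{h^0(E\otimes L_j)}\qquad\text{for all }\ 0\neq V\subsetneq H^0(M,E\otimes L_j).
\end{equation}
If $E$ is not slope semistable with respect to $\gamma$, then for all large $j$ some $V$ satisfies the opposite strict inequality.
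\end{theo}

On toric manifolds, Theorem \ref{theo:main1} gives an inequality for sumsets.

\begin{cor}\label{cor:toric}
Let $P,P'\subset\RR^n$ be lattice polytopes with the same smooth normal fan. For a face $F$ of $P$ of dimension $p\geq1$ and the corresponding face $F'$ of $P'$, let $\mu(F)=\frac d{dt}\big|_{t=0}\log\Vol_p(F+tF')$. If $\mu(F)<\mu(P)$ for all such proper faces, then for all large integers $k$, every nonempty proper subset $A$ of $kP\cap\ZZ^n$ satisfies
$$\frac{|A+(P'\cap\ZZ^n)|}{|A|}>\frac{|(kP+P')\cap\ZZ^n|}{|kP\cap\ZZ^n|}.$$
\end{cor}

These results concern linear bounds in large degrees, and they do not classify all multigraded Hilbert functions. In the borderline case, where a proper subvariety has $\mu_\al(Z)=\mu_\al(M)$ and none has a larger value, we do not decide whether (\ref{eq:mac}) itself holds.

Dervan-Keller \cite{DK} gave a different finite-dimensional approach to the $J$-equation. They showed that a solution implies the asymptotic Chow stability of a linear system, whereas our condition involves only the dimensions of products of subspaces. Our proof starts from the moment map identity behind King's theorem \cite{K}. As in the work of Donaldson \cite{D2} and Wang \cite{Wa} on balanced metrics, a solution of the differential equation gives an approximate zero of the moment map, and the error has to be beaten by a lower bound for a quadratic energy. The main step is Proposition \ref{prop:gap}, which gives a bound of order $k^{-1}$ for the energy of an arbitrary subspace.

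Section \ref{sec:1} contains the estimates and the proofs of Theorem \ref{theo:main1} and Corollary \ref{cor:toric}. Theorems \ref{theo:main2} and \ref{theo:main3} are proved in sections \ref{sec:2} and \ref{sec:3}.

\section{Proof of Theorem \ref{theo:main1}}\label{sec:1}

\subsection{The multiplication operators and the operator $Q$}\label{sub:Q}

Fix a Hermitian inner product on $W$ and an orthonormal basis $w_0,\dots,w_d$. Give $H$ the metric with $\sum_a|w_a|^2=1$, and let $\oo\in2\pi c_1(H)$ be its curvature form. It is K\"ahler, since $W$ embeds $M$.

Suppose that $\chi_j\in2\pi\al_j$ are K\"ahler forms converging smoothly to a K\"ahler form $\chi_\infty$. Give $L_j$ a metric with curvature $k_j\chi_j$, and use the volume form $\chi_j^n/n!$. We usually write $L,k,\chi$ for $L_j,k_j,\chi_j$, and $j$ is always large. The constants $C$ are independent of $j$ and of the points, sections and subspaces under consideration. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm. Tensors are written in $\chi$-unitary frames, and the curvature of a bundle is $F_{i\bar l}=[\nabla_i,\nabla_{\bar l}]$.

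We begin with some standard estimates. Let $G$ be a fixed Hermitian holomorphic vector bundle. On a ball of uniform size around any point, we can choose holomorphic coordinates in which $\chi$ is the identity at the origin, and a holomorphic frame of $L$ with squared norm
\begin{equation}\label{eq:frame}
\exp\big(-k(|z|^2+O(|z|^3))\big).
\end{equation}
The Cauchy estimates on balls of radius $k^{-1/2}$ give, for $s\in H^0(G\otimes L)$,
\begin{equation}\label{eq:cauchy}
\|\nabla s\|\leq Ck^{\frac12}\|s\|,\qquad\sup|s|\leq Ck^{\frac n2}\|s\|,\qquad\sup|\nabla s|\leq Ck^{\frac{n+1}2}\|s\|.
\end{equation}
Let $D=\nabla^{0,1}$ and $N=D^*D$. On $(0,1)$-forms with values in $G\otimes L$, the Weitzenb\"ock formula for the $\db$-Laplacian reads
\begin{equation}\label{eq:weitz}
\Box=k+N+R,\qquad(R\eta)_{\bar l}=\sum_i\big(F^G_{i\bar l}+\mathrm{Ric}_{i\bar l}\big)\eta_{\bar i}.
\end{equation}
Hence $\Box\geq k/2$. If $P$ denotes the orthogonal projection onto holomorphic sections, then every Lipschitz section $u$ satisfies
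\begin{equation}\label{eq:hodge}
u-Pu=\db^*\Box^{-1}\db u,\qquad\|u-Pu\|^2=\ip{\Box^{-1}\db u}{\db u}\leq\frac2k\|\db u\|^2 .
\end{equation}
Let $e_x:H^0(G\otimes L)\to(G\otimes L)_x$ be the evaluation map. Then
\begin{equation}\label{eq:bergman}
\int_Me_x^*e_x=1,\qquad C^{-1}k^n\leq e_xe_x^*\leq Ck^n .
\end{equation}
The upper bound follows from (\ref{eq:cauchy}). For the lower bound we use Tian's peak sections \cite{T}. Extend a unit vector at $x$ to a local section with constant coefficients, using the frame (\ref{eq:frame}), and cut it off at a small fixed radius. The resulting section $u$ has $\|u\|^2\leq Ck^{-n}$ and $\|\db u\|\leq Ce^{-k/C}$. Since $u-Pu$ is holomorphic near $x$, its value at $x$ is exponentially small by (\ref{eq:hodge}), and the bound follows.

The next lemma contains the part of the Toeplitz calculus that we need (compare \cite{BMS}, \cite{MM}, \cite{CP}). We give a direct proof, which applies to our sequences of bundles.

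\begin{lem}\label{lem:green}
Let $G,G'$ be fixed Hermitian holomorphic bundles and $\beta$ a fixed smooth $(0,1)$-form with values in $\Hom(G',G)$. For $s\in H^0(G'\otimes L)$ and $\eta=\beta s$ we have
\begin{gather}
\|\Box^{-1}\eta-k^{-1}\eta\|\leq Ck^{-\frac32}\|s\|,\label{eq:g1}\\
\ip{\Box^{-1}\eta}{\eta}=\frac1k\|\eta\|^2-\frac1{k^2}\Big(\ip{R\eta}{\eta}+\frac12\|D\eta\|^2\Big)+O(k^{-\frac52})\|s\|^2.\label{eq:g2}
\end{gather}
\end{lem}

\begin{proof}
Assume $\|s\|=1$. Since $s$ is holomorphic, $D\eta=(D\beta)s$ is bounded in $L^2$. Put $\Box_0=k+N$. In the operator norm,
\begin{equation}\label{eq:res}
\Box^{-1}=\Box_0^{-1}-\Box_0^{-1}R\,\Box_0^{-1}+O(k^{-3}).
\end{equation}
For $\la\geq0$ we have $\la/(k+\la)\leq\sqrt{\la/k}$. By the spectral theorem,
\begin{equation}\label{eq:g0}
\|\Box_0^{-1}\eta-k^{-1}\eta\|\leq k^{-\frac32}\|D\eta\|,\qquad\|D\Box_0^{-1}\eta\|\leq k^{-1}\|D\eta\|.
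\end{equation}
This proves (\ref{eq:g1}). It also shows that the second term of (\ref{eq:res}) contributes $-k^{-2}\ip{R\eta}{\eta}+O(k^{-5/2})$ to (\ref{eq:g2}). For the first term we use the identity
$$\frac1{k+\la}=\frac1k-\frac{\la}{2k^2}+\frac{\la(\la-k)}{2k^2(k+\la)},$$
which gives
$$\ip{\Box_0^{-1}\eta}{\eta}=\frac1k\|\eta\|^2-\frac1{2k^2}\|D\eta\|^2+\frac1{2k^2}\ip{D(N-k)\eta}{D\Box_0^{-1}\eta}.$$
Now $N\eta=-\sum_i\nabla_i\nabla_{\bar i}\eta$. Commuting two derivatives, we get
$$\nabla_{\bar l}N\eta=k\nabla_{\bar l}\eta-\sum_i\nabla_i\big((\nabla_{\bar l}\nabla_{\bar i}\beta)s\big)+O(|s|).$$
Thus $\|D(N-k)\eta\|\leq Ck^{1/2}$ by (\ref{eq:cauchy}). Together with (\ref{eq:g0}), this proves (\ref{eq:g2}).
\end{proof}

Fix a Hermitian holomorphic bundle $E$. It will be trivial except in section \ref{sec:3}. Set
$$A=H^0(M,E\otimes L),\qquad B=H^0(M,E\otimes L\otimes H),$$
and let $\phi_a:A\to B$ be multiplication by $w_a$. By the choice of the metric on $H$, we have $\sum_a\phi_a^*\phi_a=1$. Define
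$$Q=1-\sum_a\phi_a\phi_a^*\in\End(B).$$
Let $w_a^*$ be the smooth section of $H^{-1}$ dual to $w_a$. Then $\phi_a^*s=P(w_a^*s)$, so
\begin{equation}\label{eq:Q}
\ip{Qs}{s}=\sum_a\|(1-P)(w_a^*s)\|^2 .
\end{equation}

\begin{prop}\label{prop:Q}
Let $K=\sum_{i,l}\oo_{l\bar i}F^E_{i\bar l}$. There is a real function $\tau$, independent of $E$ and depending smoothly on $\chi$, such that for all $s\in B$,
$$\ip{Qs}{s}=\int_M\Big\langle\Big(\frac{\tr_\chi\oo}k-\frac{K+\tau}{k^2}\Big)s,s\Big\rangle+O(k^{-\frac52})\|s\|^2 .$$
\end{prop}

\begin{proof}
Let $\beta_a=\db w_a^*$. We claim that $\sum_a\ip{\beta_{a,\bar l}}{\beta_{a,\bar i}}=\oo_{i\bar l}$ at every point $x$. After a unitary change of basis, $w_a(x)=0$ for $a\geq1$. In the frame $w_0$ we have $w_a^*=\bar w_a/\sum_b|w_b|^2$. Hence $\beta_{a,\bar l}=\overline{\partial_lw_a}$ and $\oo_{i\bar l}=\sum_a\partial_iw_a\overline{\partial_lw_a}$ at $x$, which proves the claim. The proposition now follows from (\ref{eq:Q}), (\ref{eq:hodge}) and (\ref{eq:g2}), with
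$\tau=\sum_{i,l}\oo_{l\bar i}\mathrm{Ric}_{i\bar l}+\frac12\sum_a|D\beta_a|^2$.
\end{proof}

For a subspace $V\subset A$, let $\Pi$ and $\Pi'$ be the orthogonal projections onto $V$ and $WV$. We define
$$\te=\frac{\dim V}{\dim A},\qquad\te'=\frac{\dim WV}{\dim B},\qquad m=\te'(1-\te')\dim B,\qquad\cE=\sum_a\|\Pi'\phi_a-\phi_a\Pi\|_\HS^2 .$$
We call $\cE$ the energy of $V$. Neither $Q$ nor $\cE$ depends on the orthonormal basis of $W$. The operator $\Pi'-\te'$ is trace-free, its trace norm is $2m$, and $\|\Pi'-\te'\|_\HS^2=m$.

\begin{lem}\label{lem:king}
For every $t\in\RR$ we have $(\te'-\te)\dim A\geq\cE-2m\|Q-t\|$.
\end{lem}

\begin{proof}
Since $\phi_a\Pi=\Pi'\phi_a\Pi$,
$$\cE=\sum_a\|\Pi'\phi_a\|_\HS^2-\sum_a\|\phi_a\Pi\|_\HS^2=\dim WV-\tr(\Pi'Q)-\dim V.$$
Also $\tr Q=\dim B-\dim A$. Therefore
$(\te'-\te)\dim A=\cE+\tr\big((\Pi'-\te')(Q-t)\big)$.
\end{proof}

\subsection{Sections vanishing at a point}\label{sub:point}

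In this subsection and the next one, we assume that $\tr_{\chi_j}\oo=c_j$ is constant for each $j$. We write $c=\lim c_j$ and denote the distance on $M$ by $d(x,y)$.

\begin{lem}\label{lem:div}
Let $x\in M$, and choose the orthonormal basis of $W$ so that $w_a(x)=0$ for $a\geq1$. Then every $s\in B$ with $s(x)=0$ satisfies
$$\frac1k\|s\|^2+\int_Md(x,\cdot)^2|s|^2\leq C\sum_{a\geq1}\|\phi_a^*s\|^2 .$$
\end{lem}

\begin{proof}
Let $\rho=\sum_{a\geq1}|w_a|^2$ and $I=\int_M\rho|s|^2$. Since $W$ embeds $M$, we have $\rho\geq C^{-1}d(x,\cdot)^2$. We can choose the coordinates in (\ref{eq:frame}) so that
$$\rho=\sum_i\la_i|z_i|^2+O(|z|^3),$$
where the $\la_i$ are the eigenvalues of $\oo$ with respect to $\chi$ at $x$. Fix $\epsilon>0$ such that all these eigenvalues are at least $3\epsilon$, for all $x$ and all large $j$.

{\bf Claim:} For large $j$ we have $kI\geq(c+2\epsilon)\|s\|^2$, for all $x$ and all $s$ vanishing at $x$.

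Suppose not. Along a subsequence there are points $x_j$ and sections $s_j$ with $\|s_j\|=1$, $s_j(x_j)=0$ and $k_jI<c+2\epsilon$. The integral of $|s_j|^2$ outside the ball of radius $\Lambda k_j^{-1/2}$ about $x_j$ is then at most $C\Lambda^{-2}$. Use the frame (\ref{eq:frame}) and a holomorphic frame of $E\otimes H$ which is unitary at $x_j$, and set $f_j(\zeta)=k_j^{-n/2}s_j(k_j^{-1/2}\zeta)$. After passing to a subsequence, the $\la_i$ converge and $f_j$ converges locally uniformly to an entire vector-valued function $f$. We have $f(0)=0$, $\sum\la_i=c$, and
$$\int_{\CC^n}|f|^2e^{-|\zeta|^2}=1,\qquad\int_{\CC^n}\sum_i\la_i|\zeta_i|^2|f|^2e^{-|\zeta|^2}\leq c+2\epsilon .$$
The monomials $\zeta^\nu$ are orthogonal for both quadratic forms. On $\zeta^\nu$ the ratio of the second form to the first is $\sum_i\la_i(\nu_i+1)$, which is at least $c+3\epsilon$ if $\nu\neq0$. This contradiction proves the claim.

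By Proposition \ref{prop:Q} and the claim,
$$\ip{Qs}{s}\leq\frac{c+\epsilon}k\|s\|^2\leq\frac{c+\epsilon}{c+2\epsilon}\,I .$$
On the other hand, (\ref{eq:Q}) gives
$$I=\sum_{a\geq1}\|w_a^*s\|^2\leq\sum_{a\geq1}\|\phi_a^*s\|^2+\ip{Qs}{s}.$$
Thus $I\leq C\sum_{a\geq1}\|\phi_a^*s\|^2$, and the lemma follows from the claim and the lower bound for $\rho$.
\end{proof}

From now on $e_x$ denotes the evaluation map on $B$. Given $V\subset A$, define
$$\kappa(x)=e_xe_x^*,\qquad\sigma(x)=e_x\Pi'e_x^*\,\kappa(x)^{-1},\qquad r_x=e_x\Pi'-\sigma(x)e_x .$$
Then $\sigma$ is a smooth section of $\End E$, and $r_xe_x^*=0$. Let $r(x,y)$ be the kernel of $r_x$, defined by $(r_x^*v)(y)=r(x,y)^*v$.

\begin{lem}\label{lem:r}
We have
$$\int_M\|r_x\|_\HS^2\leq Ck\cE,\qquad\int_{M\times M}d(x,y)^2|r(x,y)|^2\leq C\cE .$$
\end{lem}

\begin{proof}
Fix $x$ and take a basis of $W$ as in Lemma \ref{lem:div}. For $a\geq1$ we have $e_x\phi_a=0$, and hence $r_x\phi_a=e_x(\Pi'\phi_a-\phi_a\Pi)$. Since $e_xr_x^*=0$, the sections $r_x^*v$ vanish at $x$. Apply Lemma \ref{lem:div} to them and sum over an orthonormal basis of vectors $v$. This gives
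$$\frac1k\|r_x\|_\HS^2+\int_Md(x,\cdot)^2|r(x,\cdot)|^2\leq C\sum_{a\geq0}\|e_x(\Pi'\phi_a-\phi_a\Pi)\|_\HS^2 .$$
The right hand side does not depend on the orthonormal basis of $W$. By (\ref{eq:bergman}), its integral over $x$ is $C\cE$.
\end{proof}

\subsection{The lower bound for the energy}

In this subsection $E$ is the trivial line bundle, so $\sigma$ is a function with $0\leq\sigma\leq1$. Let $P$ be the projection of $L^2(M,L\otimes H)$ onto $B$. For a bounded function $f$, let $T_f=PfP=\int_Mf(x)e_x^*e_x$ be the Toeplitz operator on $B$.

\begin{lem}\label{lem:comm}
For every real Lipschitz function $f$ we have $\|[\Pi',T_f]\|_\HS\leq C\Lip(f)\sqrt{\cE}$.
\end{lem}

\begin{proof}
Extend $\Pi'$ by zero on the orthogonal complement of $B$. The operator $r=\Pi'-\sigma P$ on $L^2$ has kernel $r(x,y)$. Since $\Pi'=\sigma P+r=P\sigma+r^*$,
$$[\Pi',T_f]=\Pi'fP-Pf\Pi'=r^*fP-Pfr .$$
The case $f=1$ gives $r^*P=Pr$. Hence
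$$[\Pi',T_f]=[r^*,f]P-[P,f]r .$$
By Lemma \ref{lem:r},
$$\|[r^*,f]\|_\HS^2=\int_{M\times M}|f(x)-f(y)|^2|r(x,y)|^2\leq C\Lip(f)^2\cE .$$
By (\ref{eq:hodge}), the operator $(1-P)fP$ has norm at most $Ck^{-1/2}\Lip(f)$. The same bound holds for its adjoint, and so for $[P,f]$. Since $\|r\|_\HS^2\leq Ck\cE$ by Lemma \ref{lem:r}, the lemma follows.
\end{proof}

\begin{prop}\label{prop:gap}
For every subspace $V\subset A$ we have $m\leq Ck\cE$.
\end{prop}

\begin{proof}
Set $\psi=k^{-n}(\sigma-\te')\kappa$. Then $|\psi|\leq C$, and for every bounded function $h$,
\begin{equation}\label{eq:psi}
\tr\big((\Pi'-\te')T_h\big)=k^n\int_Mh\psi .
\end{equation}
In particular, $\int_M\psi=0$. We first estimate $\psi$ against divergences of Lipschitz vector fields, and then in $L^2$.

Let $g$ be a fixed real smooth function and $f$ a real Lipschitz function. For $s,t\in B$, the formulas (\ref{eq:hodge}) and (\ref{eq:g1}) give
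$$\ip{(T_{fg}-T_fT_g)s}{t}=\ip{\Box^{-1}(s\,\db g)}{t\,\db f}=\frac1k\int_M\sum_if_ig_{\bar i}\ip st+O(k^{-\frac32})\Lip(f)\|s\|\|t\|.$$
Subtracting the adjoint identity, we obtain
\begin{equation}\label{eq:poisson}
\big\|\sqrt{-1}\,k\,[T_f,T_g]-T_{X_gf}\big\|\leq Ck^{-\frac12}\Lip(f),\qquad X_gf:=2\,\mathrm{Im}\sum_if_ig_{\bar i}.
\end{equation}
Up to sign, $X_g$ is the Hamiltonian vector field of $g$, so it is divergence-free. Commutators on $B$ and on $WV$ are trace-free. Therefore
$$\tr\big((\Pi'-\te')[T_f,T_g]\big)=\tr\big(\Pi'T_f(1-\Pi')T_g\Pi'\big)-\tr\big(\Pi'T_g(1-\Pi')T_f\Pi'\big).$$
By Lemma \ref{lem:comm} and the Cauchy-Schwarz inequality, the absolute value of this number is at most $C\Lip(f)\cE$. Combining this with (\ref{eq:psi}) and (\ref{eq:poisson}), we get
$$\Big|\int_M\psi\,X_gf\Big|\leq C\Lip(f)\,Y,\qquad Y:=k^{-n}\big(k\cE+k^{-\frac12}m\big).$$
Choose finitely many smooth functions $g_l$ whose differentials span every cotangent space. Any Lipschitz vector field can be written as $v=\sum_lf_lX_{g_l}$ with $\Lip(f_l)\leq C\|v\|_{W^{1,\infty}}$, and then $\dv v=\sum_lX_{g_l}f_l$. Thus
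\begin{equation}\label{eq:divv}
\Big|\int_M\psi\,\dv v\Big|\leq C\|v\|_{W^{1,\infty}}Y .
\end{equation}

Now solve $\dv\nabla u=\psi$ and take $v=\nabla u$. By the Calder\'on-Zygmund estimate and the bound on $\psi$,
$$\|v\|_{W^{1,4}}^4\leq C\int_M\psi^4\leq C\|\psi\|_{L^2}^2 .$$
We use the Lipschitz truncation lemma of Acerbi-Fusco \cite{AF}, applied in charts with a partition of unity. It says that for every $\Lambda>0$ there is a vector field $v_\Lambda$ with $\|v_\Lambda\|_{W^{1,\infty}}\leq C\Lambda$, such that the set $U=\{v_\Lambda\neq v\}$ has volume at most $C\Lambda^{-4}\|v\|_{W^{1,4}}^4$. The derivatives of $v$ and $v_\Lambda$ agree almost everywhere outside $U$. Hence
$$\|\nabla(v-v_\Lambda)\|_{L^2}^2\leq2\|\nabla v\|_{L^4}^2\Vol(U)^{\frac12}+C\Lambda^2\Vol(U)\leq C\Lambda^{-2}\|\psi\|_{L^2}^2 .$$
By (\ref{eq:divv}),
$$\|\psi\|_{L^2}^2=\int_M\psi\,\dv v_\Lambda+\int_M\psi\,\dv(v-v_\Lambda)\leq C\Lambda Y+C\Lambda^{-1}\|\psi\|_{L^2}^2 .$$
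Taking $\Lambda$ to be a large constant, we find $\|\psi\|_{L^2}^2\leq CY$.

Finally, $e_x(\Pi'-\te')=(\sigma-\te')e_x+r_x$ and $r_xe_x^*=0$. By (\ref{eq:bergman}) and Lemma \ref{lem:r},
$$m=\int_M\big((\sigma-\te')^2\kappa+\|r_x\|_\HS^2\big)\leq Ck^n\|\psi\|_{L^2}^2+Ck\cE\leq Ck\cE+Ck^{-\frac12}m .$$
For large $k$ the last term is absorbed by the left hand side.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main1}}\label{sub:proof}

The necessity of the numerical condition comes from the following subspaces.

\begin{lem}\label{lem:Z}
Let $\al$ be ample and let $L_j$ have direction $\al$. Let $Z\subset M$ be an irreducible subvariety of dimension $p\geq1$, possibly $M$ itself, and set $V_j=H^0(M,\mathcal I_Z\otimes L_j)$. Then $\codim V_j=O(k_j^p)$ and
$$\frac{\codim WV_j}{\codim V_j}\geq1+\frac{\mu_\al(Z)+o(1)}{k_j},\qquad\frac{h^0(L_j\otimes H)}{h^0(L_j)}=1+\frac{\mu_\al(M)+o(1)}{k_j}.$$
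\end{lem}

\begin{proof}
By Fujita's vanishing theorem (Theorem 1.4.35 of \cite{Laz}), the twist of a fixed coherent sheaf by $L_j$ has no higher cohomology for large $j$. Since $WV_j\subset H^0(\mathcal I_Z\otimes L_j\otimes H)$, we get
$$\codim V_j=h^0(Z,L_j),\qquad\codim WV_j\geq h^0(Z,L_j\otimes H),$$
and both right hand sides are Euler characteristics. The Euler characteristic of $L|_Z$ is a polynomial of degree $p$ in $c_1(L)$ with top term $L^p\cdot Z/p!$. Thus
$$h^0(Z,L_j)=k_j^p\,\frac{\al^p\cdot Z+o(1)}{p!},\qquad h^0(Z,L_j\otimes H)-h^0(Z,L_j)=k_j^{p-1}\,\frac{\al^{p-1}\cdot H\cdot Z+o(1)}{(p-1)!}.$$
These formulas, for $Z$ and for $M$, prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main1}]
The equivalence of (1) and (2) is the result of \cite{DP} and \cite{So} recalled in the introduction. In particular, (1) does not depend on $\oo$.

Assume (1), and let $\chi_\infty$ solve (\ref{eq:J}) for the form $\oo$ of subsection \ref{sub:Q}. Choose closed forms $\vartheta_j\in2\pi(\al_j-\al)$ tending smoothly to zero. Consider the equation
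$$\tr_{\chi_j}\oo=c_j,\qquad\chi_j=\chi_\infty+\vartheta_j+\sqrt{-1}\,\partial\db u_j,$$
for a function $u_j$ and a constant $c_j$. Its linearization at $\chi_\infty$ is $(u,t)\mapsto-\tilde\Delta u-t$, where $\tilde\Delta u=\sum_{i,l}\oo_{l\bar i}u_{i\bar l}$. The operator $\tilde\Delta$ is elliptic of index zero. By the maximum principle, its kernel consists of the constants and its image contains no nonzero constant. So the linearization is an isomorphism from $(C^{2,1/2}/\RR)\times\RR$ onto $C^{0,1/2}$. By the implicit function theorem and Schauder estimates, there are solutions for large $j$ with $\chi_j\to\chi_\infty$ smoothly.

We use these metrics, with $E$ trivial. Proposition \ref{prop:Q} gives $\|Q-c_j/k\|\leq Ck^{-2}$. By Lemma \ref{lem:king} and Proposition \ref{prop:gap}, there is a $\delta\in(0,1)$ such that for large $j$ and all $V$,
$$(\te'-\te)\dim A\geq\frac m{Ck}-\frac{Cm}{k^2}\geq\frac{2\delta}k\,m .$$
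Since $\dim B\geq\dim A$, we have $\te'-\te\geq2\delta k^{-1}\te'(1-\te')\geq0$. Moreover, $\te'(1-\te')\geq\te(1-\te)-(\te'-\te)$. For $k\geq2$ these inequalities give (\ref{eq:unif}), so (3) holds.

Conversely, let $Z$ be a proper subvariety and take $V=V_j$ as in Lemma \ref{lem:Z}. Then $\te\to1$ and
$$\frac{1-\te'}{1-\te}\geq1+\frac{\mu_\al(Z)-\mu_\al(M)+o(1)}{k_j}.$$
If (3) holds, the left hand side is at most $1-\delta\te/k_j$. Hence $\mu_\al(Z)\leq\mu_\al(M)-\delta$, which proves (2). If instead $\mu_\al(Z)>\mu_\al(M)$, the same formula shows that $\te'<\te$ for all large $j$, so (\ref{eq:mac}) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
The polytopes define very ample line bundles $L$ and $H$ on a smooth toric variety. With $\al=c_1(L)$, the number $\mu(F)$ is the value of $\mu_\al$ on the orbit closure corresponding to $F$. Every subvariety degenerates under the torus to an effective sum of orbit closures of the same dimension. Condition (2) is a linear inequality in the cycle $Z$, so it holds for all $Z$. Now apply (\ref{eq:unif}) to $L^k$, with $W=H^0(M,H)$ and with $V$ spanned by the characters in the given subset.
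\end{proof}

\section{Proof of Theorem \ref{theo:main2}}\label{sec:2}

Here we use the following result of G. Chen (\cite{GC}, Theorem 1.11 of the arXiv version), in the case of a constant $f$. Let $c'>\mu_\al(M)$, and suppose that there is an $\epsilon>0$ such that
$$\mu_\al(Z)\leq c'-(n-\dim Z)\,\epsilon$$
for all irreducible subvarieties $Z$ of positive dimension. Then there is a K\"ahler form $\chi_\infty\in2\pi\al$ with
\begin{equation}\label{eq:chen}
\tr_{\chi_\infty}\oo+f\,\frac{\oo^n}{\chi_\infty^n}=c',
\end{equation}
where the constant $f>0$ is determined by integration.

\begin{proof}[Proof of Theorem \ref{theo:main2}]
Let $\mu^*=\sup_Z\mu_\al(Z)$. It is finite, because $C\al-H$ is ample for large $C$. By Lemma \ref{lem:Z},
$$\liminf_{j\to\infty}k_j\big(q(L_j)-1\big)\geq\mu^* .$$

For the upper bound, fix $c'>\mu^*$. The result above applies with $\epsilon=(c'-\mu^*)/n$, and (\ref{eq:chen}) gives $\tr_{\chi_\infty}\oo<c'$. Choose K\"ahler forms $\chi_j\in2\pi\al_j$ converging smoothly to $\chi_\infty$, and use the notation of subsection \ref{sub:Q} with $E$ trivial. By Proposition \ref{prop:Q}, we have $Q\leq c'/k$ for large $j$. For any subspace $V$ we have $(1-\Pi')\phi_a\Pi=0$. Therefore
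\begin{align*}
\Big(1-\frac{c'}k\Big)\codim WV&\leq\tr\big((1-\Pi')(1-Q)\big)=\sum_a\|(1-\Pi')\phi_a(1-\Pi)\|_\HS^2\\
&\leq\sum_a\|\phi_a(1-\Pi)\|_\HS^2=\codim V .
\end{align*}
Thus $q(L_j)\leq(1-c'/k_j)^{-1}$ for large $j$. Letting $j\to\infty$ and then $c'\to\mu^*$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{theo:main3}}\label{sec:3}

Let $\chi_j\to\chi_\infty$ be the solutions of the $J$-equation constructed in subsection \ref{sub:proof}, and let $c=\mu_\al(M)$. In higher rank our lower bound for the energy has order $k^{-2}$, so we also need the second term in Proposition \ref{prop:Q} to be constant in the limit.

\subsection{The metric on $E$ and the energy}

\begin{lem}\label{lem:HE}
If $E$ is slope stable with respect to $\gamma$, then it has a Hermitian metric for which $\|Q-t_j\|=o(k_j^{-2})$ for suitable constants $t_j$.
\end{lem}

\begin{proof}
In this proof $K$, $\tau$ and $\tilde\Delta$ are computed with $\chi_\infty$. Consider the closed form
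$$\Omega=c\,\chi_\infty^{n-1}-(n-1)\,\oo\wedge\chi_\infty^{n-2},$$
which represents $(2\pi)^{n-1}\gamma$. Diagonalize $\oo$ with respect to $\chi_\infty$, with eigenvalues $\la_i$. The $J$-equation gives $c-\sum_{l\neq i}\la_l=\la_i$. Hence $\Omega$ is strictly positive and
$$n\sqrt{-1}\,F^E\wedge\Omega=K\,\chi_\infty^n .$$
If $n\geq2$, then $\Omega=g^{n-1}$ for a Hermitian metric $g$ (see \cite{Mi}). This metric is Gauduchon, and $E$ is stable with respect to it. By the theorem of Li-Yau \cite{LY}, a stable bundle over a compact Gauduchon manifold has a Hermitian-Einstein metric. For this metric, $K$ is a real function times the identity. If $n=1$, the same conclusion follows from Narasimhan-Seshadri \cite{NS}.

Multiplying the metric on $E$ by $e^{-u}$ adds $\tilde\Delta u$ to $K$. We saw in subsection \ref{sub:proof} that every smooth function lies in the image of $\tilde\Delta$ up to a constant. So we can arrange that $K+\tau=\la$ is a constant. The corresponding endomorphisms for $\chi_j$ converge uniformly to $\la$. The lemma follows from Proposition \ref{prop:Q}, with $t_j=c_j/k_j-\la/k_j^2$.
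\end{proof}

\begin{lem}\label{lem:gap2}
If $H^0(M,\End E)=\CC$, then $m\leq Ck^2\cE$ for every subspace $V\subset A$.
\end{lem}

\begin{proof}
We use the notation of subsection \ref{sub:point}. The evaluation map $e$ is a holomorphic section of $\Hom(B,E\otimes L\otimes H)$. Applying $\db$ to $r=e\Pi'-\sigma e$ and to $re^*=0$, we get
$$\nabla_{\bar i}r=-(\nabla_{\bar i}\sigma)e,\qquad(\nabla_{\bar i}r)e^*=-r(\nabla_ie)^* .$$
Hence $(\nabla_{\bar i}\sigma)\kappa=r(\nabla_ie)^*$. By (\ref{eq:cauchy}), (\ref{eq:bergman}) and Lemma \ref{lem:r},
$$\int_M|\db\sigma|^2\leq Ck^{1-n}\int_M\|r_x\|_\HS^2\leq Ck^{2-n}\cE .$$
The kernel of $\db$ on sections of $\End E$ consists of the constants. By the elliptic estimate on this fixed bundle, there is a $\nu\in\CC$ with $\int_M|\sigma-\nu|^2\leq Ck^{2-n}\cE$. Since $\te'$ minimizes $\|\Pi'-\nu\|_\HS$ among all constants $\nu$,
$$m\leq\|\Pi'-\nu\|_\HS^2=\int_M\|(\sigma-\nu)e_x+r_x\|_\HS^2\leq Ck^n\int_M|\sigma-\nu|^2+Ck\cE\leq Ck^2\cE .$$
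This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main3}}

\begin{proof}[Proof of Theorem \ref{theo:main3}]
Suppose that $E$ is slope stable. Then $H^0(M,\End E)=\CC$. Give $E$ the metric of Lemma \ref{lem:HE}. By Lemmas \ref{lem:king} and \ref{lem:gap2},
$$(\te'-\te)\dim A\geq\big(C^{-1}-o(1)\big)k^{-2}m,$$
uniformly in $V$. Let $0\neq V\subsetneq A$, so that $\te'>0$. If $\te'<1$, then $m>0$, and hence $\te'>\te$ for large $j$. If $\te'=1$, then $\te'>\te$ because $V\neq A$. This proves (\ref{eq:bundle}).

For the second statement, let $F\subset E$ be a nonzero subsheaf, and put $\xi=c_1(F)/\rk F+c_1(M)/2$. By Fujita's vanishing theorem and the Riemann-Roch formula,
\begin{align*}
\frac{h^0(F\otimes L_j)}{\rk F}&=k^n\frac{\al_j^n}{n!}+k^{n-1}\frac{\xi\cdot\al_j^{n-1}}{(n-1)!}+O(k^{n-2}),\\
\frac{h^0(F\otimes L_j\otimes H)-h^0(F\otimes L_j)}{\rk F}&=k^{n-1}\frac{H\cdot\al_j^{n-1}}{(n-1)!}+k^{n-2}\frac{(\xi+\frac12H)\cdot H\cdot\al_j^{n-2}}{(n-2)!}+O(k^{n-3}).
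\end{align*}
When $n=1$, only the first term on the right occurs in the second line. Dividing, we get
$$\frac{h^0(F\otimes L_j\otimes H)}{h^0(F\otimes L_j)}=b_j-\frac n{k^2\al^n}\cdot\frac{c_1(F)\cdot\gamma}{\rk F}+o(k^{-2}),$$
where $b_j$ does not depend on $F$. If $F$ has larger slope than $E$, this ratio is smaller for $F$ than for $E$ when $j$ is large. The subspace $V=H^0(F\otimes L_j)$ satisfies $WV\subset H^0(F\otimes L_j\otimes H)$, so it reverses the inequality (\ref{eq:bundle}).
\end{proof}

\end{document}
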